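\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\AdS}{\mathrm{AdS}}
\newcommand{\Sym}{\mathrm{Sym}^2\R^2}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\dd}{\mathfrak{d}}

\title{Global regularity of the quark--antiquark string\\ in anti-de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the static Nambu--Goto string joining two points of the conformal boundary of $\AdS_{d+1}$, $d\ge2$, is nonlinearly stable for all time. After a small quench of its endpoints the string stays smooth and close to the static one, and no cusp forms. This answers a question of Ishii and Murata. In $\AdS_3$ we also prove a large data criterion proposed by Vegh: a string which has no sinh-Gordon region, and which stays between its endpoints for one light crossing, is regular forever. We first write the equations, in null coordinates, as a semilinear system that is regular up to the conformal boundary and can break down only if the induced metric degenerates. We then exclude degeneration by a higher order conservation law for small data, and by the convexity of light rays for large data.
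\end{abstract}

\section{Introduction}

We study timelike minimal surfaces, or strings, in the Poincar\'e patch of $\AdS_{d+1}$, $d\geq2$, whose metric is
\[
 z^{-2}\bigl(-d\tau^2+|dy|^2+dz^2\bigr),\qquad y\in\R^{d-1},\quad z>0 .
\]
The two ends of the string lie on the conformal boundary $\{z=0\}$. When they rest at distance $L$ from each other there is a static U-shaped solution. It was introduced by Maldacena \cite{Ma} and by Rey and Yee \cite{RY} as the holographic description of the flux tube between a quark and an antiquark.

Perturbations of this solution obey a quasilinear wave system with reflecting boundary conditions, so they do not decay. Ishii and Murata \cite{IM} simulated a \emph{quench}, in which the endpoints are displaced with amplitude $\epsilon$ and then returned. They observed a transfer of energy to high frequencies, followed after several reflections by the formation of cusps. They asked whether cusps form for arbitrarily small $\epsilon$, as black holes do in the weakly turbulent scenario of Bizo\'n and Rostworowski \cite{BR}. By extrapolating their data they predicted that there is instead a positive threshold. We prove this prediction; precise statements are in Section \ref{sec:main}.

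\begin{thm}[Rough statement]
In every dimension $d\ge2$, a sufficiently small quench produces a string that is smooth, and close to the static string, for all time. For $d=2$ smallness is not needed for regularity: it suffices that, during one light crossing after the quench, the string has Gauss curvature $K<-1$ and lies between its endpoints.
\end{thm}

To our knowledge no nonlinear result was previously proved for this problem. The closest work is of three kinds. \textbf{(I)} Linear stability is well understood; see \cite{FGMP,ASS} and \cite[\S3]{IM}. \textbf{(II)} For $d=2$ the equations reduce locally to the cosh-Gordon equation where $K<-1$, and to the sinh-Gordon equation where $K>-1$. Vegh \cite{Ve} argued, on the basis of simulations of segmented strings, that a sinh-Gordon region is necessary for cusp formation. He found that the amplitude at which such a region appears matches the threshold of \cite{IM}. This does not follow from the usual energy argument, because the cosh-Gordon potential is unbounded below. \textbf{(III)} For infinite strings in Minkowski space, global regularity of small solutions was proved in \cite{Li,Wo}. Abbrescia and Wong \cite{AW} treated perturbations of large simple waves for a class of quasilinear equations. Those results use that waves of the two families eventually separate, whereas ours meet infinitely often.

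As in \cite{Wo,AW}, we solve a semilinear system in dynamical null coordinates and treat the possible degeneration of the geometry as a separate question. Our system is a spinorial form of the Pohlmeyer reduction \cite{Po,dVS}; it expresses that the Gauss map is a wave map \cite{RV}. We arrange it so that its coefficients are polynomial and the conformal boundary is an ordinary reflecting boundary.

The physical energy is too weak to control curvature, and for $d\ge3$ the Pohlmeyer energy is indefinite. The key point is that the \emph{next} conservation law has a positive principal part in every dimension. Its density is similar to one of the Hirota--Satsuma system \cite{HS}. We combine it with the physical energy through a compactness argument in the manner of \cite{CL}. The large data result uses a different mechanism. When $K<-1$ the light rays on the string project to convex arcs, and this yields an invariant region for the tangent planes.

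\section{The worldsheet and its geometry}\label{sec:geom}

Let $\R^{2,d}$ have a basis $n,\bar n,e_0,e_1,\dots,e_{d-1}$, where $n,\bar n$ are null with $n\cdot\bar n=-1$, and the $e_j$ are orthonormal and orthogonal to them, with $e_0\cdot e_0=-1$. We identify $(\tau,y,z)$ with the point
\begin{equation}\label{eq:emb}
 X=z^{-1}\bigl(\tau e_0+y-\bar n-\tfrac12(z^2+|y|^2-\tau^2)\,n\bigr)
\end{equation}
of the quadric $X\cdot X=-1$. The Poincar\'e patch is $\{X\cdot n=1/z>0\}$.

The worldsheet is a strip $I\times[0,\ell]$ with coordinates $(t,x)$ and null coordinates $u=t-x$, $v=t+x$. Its \emph{edges} are $x=0$ and $x=\ell$, and its \emph{rays} are the lines of constant $u$ or $v$.

\begin{dfn}
A \emph{regular string} is a smooth map $(\tau,y,z)$ of the closed strip with the following properties.
\begin{enumerate}
\item $-d\tau^2+|dy|^2+dz^2=-\Omega^2\,du\,dv$, with $\Omega>0$ and $\tau_t>0$.
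\item $z>0$ for $0<x<\ell$, while $z=0$ and $z_x\neq0$ on the edges.
\item The part $0<x<\ell$ is a minimal surface in $\AdS_{d+1}$.
\end{enumerate}
\end{dfn}

The induced metric is $-\chi^{-2}du\,dv$, where $\chi=z/\Omega$. A regular string is immersed and timelike up to its edges, so it has no cusps.

Let $\ip ab$ be the determinant on $\R^2$. Give $\Sym$ the inner product
\[
 (a_1a_2)\cdot(b_1b_2)=\ip{a_1}{b_1}\ip{a_2}{b_2}+\ip{a_1}{b_2}\ip{a_2}{b_1},
\]
of signature $(-,-,+)$. Write $(\xi\wedge\eta)\zeta=(\eta\cdot\zeta)\xi-(\xi\cdot\zeta)\eta$. Our unknowns are an $\mathfrak{sl}_2(\R)$ connection $\nabla$, an $\mathfrak{so}(d-1)$ connection $D$, and sections $s,r\in\R^2$ and $P,Q\in\R^{d-1}$. With $\chi=\ip sr$ and $c=P\cdot Q$, the equations are
\begin{equation}\label{eq:sys}
\begin{gathered}
 \nabla_vs=0,\qquad\nabla_ur=0,\qquad D_vP=0,\qquad D_uQ=0,\\
 [\nabla_u,\nabla_v]a=-c\chi\bigl(\ip ars+\ip asr\bigr),\qquad [D_u,D_v]=-2\chi^2P\wedge Q .
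\end{gathered}
\end{equation}
Put $s'=\nabla_us$ and $r'=\nabla_vr$. We require
\begin{equation}\label{eq:norm}
 \ip s{s'}=\ip r{r'}=\tfrac12,\qquad r=s\ \text{ on }x=0,\qquad r=-s\ \text{ on }x=\ell,
\end{equation}
and $\chi>0$ for $0<x<\ell$.

By \eqref{eq:norm} we can define $V,\bar V$ by $\nabla_us'=-Vs$ and $\nabla_vr'=-\bar Vr$. From \eqref{eq:sys},
\begin{equation}\label{eq:frame}
 \nabla_vs'=c\chi^2s,\qquad \chi s'=\chi_us+\tfrac12r,\qquad \chi r'=\chi_vr-\tfrac12s .
\end{equation}
Differentiating $\chi=\ip sr$ twice now gives
\begin{equation}\label{eq:gauss}
 \chi_{uu}=-V\chi,\qquad\chi_{vv}=-\bar V\chi,\qquad \chi\chi_{uv}-\chi_u\chi_v=\tfrac14+c\chi^4 .
\end{equation}
Differentiating the last of these gives
\begin{equation}\label{eq:V}
 V_v=-\chi^2D_uP\cdot Q-4c\chi\chi_u,\qquad \bar V_u=-\chi^2P\cdot D_vQ-4c\chi\chi_v .
\end{equation}
On the edges $r=\pm s$ may be differentiated in $t$. Hence
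\begin{equation}\label{eq:edge}
 \chi=0,\qquad \chi_v=-\chi_u=\pm\tfrac12,\qquad\chi_{uv}=0,\qquad V=\bar V\qquad\text{on the edges.}
\end{equation}

\begin{lem}\label{lem:equiv}
A solution of \eqref{eq:sys}, \eqref{eq:norm} determines, up to an isometry, a minimal immersion $X$ with metric $-\chi^{-2}du\,dv$ and curvature $K=-1-4c\chi^4$. If $Y=\chi X$ satisfies $Y\cdot n>0$ on the closed strip, it is a regular string for one choice of time orientation. Every regular string arises in this way.
\end{lem}

\begin{proof}
On $\Sym\oplus\R^{d-1}$ put
\[
 B_u=P\wedge s^2,\qquad B_v=-Q\wedge r^2 .
\]
Since $s^2\cdot r^2=2\chi^2$, we have $[B_u,B_v]=c\,s^2\wedge r^2+2\chi^2P\wedge Q$. So \eqref{eq:sys} makes $(\nabla\oplus D)+B$ flat. Let $F$ be an isometric trivialization with values in $\R^{2,d}$. It is smooth up to the edges, and we usually omit it from the notation.

Set $Y=sr$ and $X=Y/\chi$. By \eqref{eq:frame},
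\begin{equation}\label{eq:X}
\begin{gathered}
 X\cdot X=-1,\qquad X_u=\frac{r^2}{2\chi^2},\qquad X_v=-\frac{s^2}{2\chi^2},\qquad X_{uv}=-\frac{X}{2\chi^2},\\
 X_{uu}=-\frac{2\chi_u}{\chi}X_u+P,\qquad X_{vv}=-\frac{2\chi_v}{\chi}X_v+Q .
\end{gathered}
\end{equation}
Thus $X$ is conformal and minimal, and \eqref{eq:gauss} gives $K$. If $Y\cdot n>0$, then $z=\chi/(Y\cdot n)$, $\tau$ and $y$ are smooth up to the edges, and $\Omega=1/(Y\cdot n)$.

Conversely, take a regular string. For $0<x<\ell$ the vectors $X,X_u,X_v$ have the Gram matrix prescribed by \eqref{eq:X}, and this defines $s$ and $r$. Then \eqref{eq:sys} is the Gauss--Codazzi--Ricci system, and it remains to check smoothness at the edges.

By conformal invariance, the normal connection $D$ and the sections $zP$, $zQ$ are smooth. The lengths $|P|$, $|Q|$ are constant along rays, so $zP$ and $zQ$ vanish on the edges. Hence $P$ and $Q$ are smooth. The last equation of \eqref{eq:gauss} and its $u$-derivative give $\chi_u=\mp\frac12$ and $\chi_{uu}=0$ on the edges, so $V$ is smooth. In the frame $(s,s')$, both $\nabla$ and $r=2(\chi s'-\chi_us)$ are expressed through $\chi,\chi_u,V,c$. They are therefore smooth, and $r=\pm s$ on the edges.
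\end{proof}

Let $\mathcal T=F(\Sym)$. The normal parts of $Y_u,Y_v,Y_{uv}$ vanish, and those of $Y_{uu},Y_{vv}$ are $\chi P,\chi Q$. So on an edge $\mathcal T$ contains every derivative of $Y$ of order at most two, and it is spanned by $Y,Y_t,Y_{tt}$. Along an edge
\begin{equation}\label{eq:Bt}
 B_t=(P-Q)\wedge s^2 ,
\end{equation}
so $\mathcal T$ is constant there if and only if $P=Q$.

We say that a string has \emph{fixed ends} if its left and right edges lie on the lines $y=-\frac L2e_1$ and $y=\frac L2e_1$. The lift of each line spans a $3$-plane in $\R^{2,d}$, which must be $\mathcal T$. Hence, for fixed ends,
\begin{equation}\label{eq:fixed}
 P=Q\ \text{ on the edges},\qquad y\pm\tfrac L2e_1\ \text{ vanishes to third order on the corresponding edge.}
\end{equation}
Conversely, the boundary condition $P=Q$ keeps fixed ends fixed.

\section{The static string}

Let $\chi_0''=-2\chi_0^3$ with $\chi_0(0)=0$ and $\chi_0'(0)=1$, so that $\chi_0'^2=1-\chi_0^4$. Let $\ell$ be the first positive zero of $\chi_0$. After a dilation, the static string of \cite{Ma,RY} is
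\[
 \tau=t,\qquad z=\chi_0(x),\qquad y=\Bigl(-\frac L2+\int_0^x\chi_0^2\Bigr)e_1,\qquad L=2\int_0^1\frac{w^2\,dw}{\sqrt{1-w^4}} .
\]
It is regular, with $\Omega=1$. By time reflection and \eqref{eq:gauss}, it has $P=Q$ parallel of length $\frac12$, and $V=\bar V=V_0:=\frac12\chi_0^2$.

Call the coordinates of a string \emph{normalized} if $|P|=|Q|=p$ is a positive constant. In that case put
\[
 \nu=P/p,\quad \nu'=D_u\nu,\quad\nu''=D_u\nu',\qquad \bar\nu=Q/p,\quad\bar\nu'=D_v\bar\nu,\quad\bar\nu''=D_v\bar\nu' .
\]
To compare the slice at time $t$ with the static string, translate in $\tau$ so that its left endpoint has $\tau=0$. Then form the list
\[
 \mathcal S(t)=\bigl(s^2,\ ss',\ s'^2,\ \nu,\ \bar\nu,\ \nu',\ \bar\nu',\ \chi,\ \chi_u,\ \chi_v\bigr),
\]
whose first seven entries are regarded, through $F$, as vectors in $\R^{2,d}$. Let $\mathcal S_0$ be its static value. With norms taken over $x\in[0,\ell]$, set
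\[
 \dd(t)=\|\mathcal S-\mathcal S_0\|_{L^\infty}+\|V-V_0\|_{L^2}+\|\bar V-V_0\|_{L^2}+\|\nu''\|_{L^2}+\|\bar\nu''\|_{L^2}.
\]
By \eqref{eq:X}, $\dd$ and $|p-\frac12|$ control the position of the string, its tangent planes and its second fundamental form.

\section{Statement of the main theorems}\label{sec:main}

\begin{thm}\label{thm:A}
Let $d\ge2$ and $f_\pm\in C_c^\infty(\R;\R^{d-1})$. There is $\epsilon_0>0$ such that for $|\epsilon|<\epsilon_0$ there is a regular string on $\R\times[0,\ell]$ with the following properties.
\begin{enumerate}
\item It is the static string in the far past, and its edges are the curves $y=\pm\frac L2e_1+\epsilon f_\pm(\tau)$.
\item $\tau\to\infty$ uniformly in $x$ as $t\to\infty$.
\item After the quench it has normalized coordinates, on a half-strip $t\geq t_1$ with $t_1$ independent of $\epsilon$, in which
\[
 |p-\tfrac12|+\sup_{t\ge t_1}\dd(t)\to0\qquad\text{as }\epsilon\to0 .
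\]
\end{enumerate}
\end{thm}

Proposition \ref{prop:small} gives the same stability under small smooth perturbations of the initial data. In the next theorem the width $\ell>0$ of the strip is arbitrary.

\begin{thm}\label{thm:B}
Let $d=2$, and consider a regular string with fixed ends, defined for $0\le t\le\ell$. Suppose that $K<-1$ and $|y|<L/2$ away from the edges. Then it extends to all $t\ge0$ as a regular string with the same properties, and $\tau\to\infty$ uniformly in $x$.
\end{thm}

\begin{rmk}
We do not prove the converse suggested by the computations in \cite{Ve}, namely that a sinh-Gordon region forces a cusp. The constant $\epsilon_0$ is obtained by compactness and is not explicit. Derivatives beyond those in $\dd$ are shown to be finite at each time, but not to be bounded uniformly in time.
\end{rmk}

\section{Boundary data and gauge fixing}\label{sec:data}

Use the temporal gauge $\nabla_t=D_t=\partial_t$. Then \eqref{eq:sys} is a diagonal semilinear system with polynomial nonlinearity. The fields $s,P$ move with speed $1$, the fields $r,Q$ with speed $-1$, and the connection coefficients with speed $0$.

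We use the standard theory of such systems on a strip, obtained by iteration along characteristics (see e.g.\ \cite{LY}). Suppose that the incoming components on each edge are smooth functions of the outgoing ones, and that the data are smooth and compatible. Then there is a unique smooth local solution. For the linear boundary conditions $r=\pm s$, $P=Q$, its lifespan is bounded below in terms of the supremum norm of the data. On any compact interval of existence, the solution persists and varies smoothly under small smooth changes of parameters.

The side conditions propagate. First, $\partial_v\ip s{s'}=\partial_u\ip r{r'}=0$, and the two brackets agree on the edges; this preserves \eqref{eq:norm}. Second, at any zero of $\chi$ we have $\chi_u\chi_v=-\frac14$, so $\chi_x\ne0$. Thus $\chi$ cannot acquire a first interior zero.

\subsection{Moving endpoints}
Consider one of the prescribed endpoint curves. Parametrize it by proper time $\sigma$, and let $\Gamma(\sigma)$ be its null lift with $\Gamma\cdot n=1$. Then $\Gamma'\cdot\Gamma'=-1$, and $\Gamma,\Gamma',\Gamma''$ span a $3$-plane of signature $(-,-,+)$.

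Choose frames of this plane and of its orthogonal complement that are parallel along the curve, and that agree in the past with the frame $F$ of the static string. Together they form a frame $G(\sigma)$. Write $\Gamma=\pm G(e^2)$, where $e(\sigma)\in\R^2$ agrees with $s$ in the past; then $\ip e{e'}=\frac12$. Since $\Gamma$ and $\Gamma'$ have derivatives within the plane,
\[
 G^{-1}G'=j(\sigma)\wedge e(\sigma)^2
\]
for some $j(\sigma)\in\R^{d-1}$. This $j$ vanishes wherever the endpoint is at rest.

The map $(\lambda,\sigma)\mapsto\lambda e(\sigma)$, $\lambda>0$, is a local diffeomorphism. On the given edge we impose, in addition to $r=\pm s$,
\begin{equation}\label{eq:bc}
 P-Q=\lambda^{-4}j(\sigma),\qquad\text{where } s=\lambda e(\sigma).
\end{equation}
For $\epsilon=0$ this is the condition $P=Q$, and for small $\epsilon$ it is a smooth perturbation of it on any compact time interval.

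On the edge $\ip s{s_t}=\frac12$, so $\sigma_t=\lambda^{-2}>0$. By \eqref{eq:Bt}, $F^{-1}F_t=\sigma_t\,j\wedge e^2$. Hence $F=G(\sigma(t))$, and the edge traces the prescribed curve.

We start from the static data before the quench, where the compatibility conditions hold trivially. For small $\epsilon$ we obtain a regular string up to any given finite time, and it converges smoothly to the static string as $\epsilon\to0$. After some time $t_0$, independent of $\epsilon$, it has fixed ends.

\subsection{Normalized coordinates}\label{sec:normal}
The length $|P|$ depends only on $u$, and $|Q|$ only on $v$. For $t\geq t_0$ the condition $P=Q$ shows that both are given by a single $2\ell$-periodic function $q$. For small $\epsilon$, $q$ is smoothly close to $\frac12$.

Define $U$ by $U'=(q/p)^{1/2}$ and $U(t_0)=t_0$, choosing the constant $p$ so that $U(u+2\ell)=U(u)+2\ell$. The change of coordinates $(u,v)\mapsto(U(u),U(v))$ preserves the strip. It preserves \eqref{eq:sys} and \eqref{eq:norm} if we replace $s,r,P,Q$ by
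\[
 U'(u)^{1/2}s,\qquad U'(v)^{1/2}r,\qquad U'(u)^{-2}P,\qquad U'(v)^{-2}Q .
\]
The new coordinates are normalized. As $\epsilon\to0$ we have $p\to\frac12$, and $U$ tends smoothly to the identity.

\section{Continuation of the semilinear system}

\begin{prop}\label{prop:cont}
Consider a smooth solution of \eqref{eq:sys}, \eqref{eq:norm} on $[0,T)\times[0,\ell]$, $T<\infty$, with $P=Q$ on the edges. If $\chi$ is bounded, then the solution extends smoothly past $T$, up to a change of gauge.
\end{prop}

\begin{proof}
The lengths $|P|$ and $|Q|$ are constant along rays and agree on the edges, so they are bounded. Next,
\[
 D_v(D_uP)=2\chi^2(P\wedge Q)P,\qquad D_u(D_vQ)=-2\chi^2(P\wedge Q)Q,
\]
and on the edges $D_uP=D_tP=D_tQ=D_vQ$. So $D_uP$ and $D_vQ$ are bounded.

Now \eqref{eq:V} and the first two equations of \eqref{eq:gauss} form a linear transport system for $(V,\bar V,\chi_u,\chi_v)$. Its coefficients and sources are bounded, and its boundary conditions are contained in \eqref{eq:edge}. By Gr\"onwall's inequality these four functions are bounded.

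On a slice near $T$, use the unimodular frame $(s,2s')$ and a normal frame with $D_x=\partial_x$, and extend both in temporal gauge. By \eqref{eq:frame}, the data on the slice are bounded in terms of $\chi,\chi_u,V,|P|,|Q|$. The lifespan from the slice is therefore bounded below, uniformly as the slice approaches $T$.
\end{proof}

\section{Conserved quantities}

Throughout this section the string is regular and has fixed ends.

\subsection{The energy}
Write $\bx=(y,z)$. Since $\partial_u$ and $\partial_v$ are null, $\tau_u=|\bx_u|$ and $\tau_v=|\bx_v|$. The Noether current of $\partial_\tau$ is the closed form
\[
 \omega=z^{-2}(\tau_v\,dv-\tau_u\,du).
\]
By \eqref{eq:fixed}, $y_u,y_v=O(z^2)$ near the edges. Hence $\omega=\pm z^{-2}dz+O(z^2)$ there, with a smooth remainder. It follows that
\[
 E=\lim_{\delta\to0}\Bigl(\int_{\{z\ge\delta\}}\frac{\tau_t}{z^2}\,dx-\frac2\delta\Bigr)
\]
exists, is independent of $t$, and is continuous under smooth convergence of strings with fixed ends.

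\begin{lem}\label{lem:E}
Let $Z$ be the maximum of $z$ on a slice, and put
\[
 \mathfrak e=z^{-2}\tau_t-Z^{-2}\partial_xy_1-(z^{-4}-Z^{-4})^{1/2}\,|z_x| .
\]
Then $\mathfrak e\ge0$, and
\[
 E+L\ \geq\ L\,(Z^{-1}-1)^2+\int_0^\ell\mathfrak e\,dx .
\]
The static string has $E=-L$.
\end{lem}

\begin{proof}
We have $\tau_t=|\bx_u|+|\bx_v|\ge|\bx_x|$, and then $\mathfrak e\ge0$ by Cauchy--Schwarz. Along the slice $y_1$ increases by $L$ in total, and $z$ passes at least twice between $0$ and $Z$. An integration by parts gives
\[
 \lim_{\delta\to0}\Bigl(2\int_\delta^Z(z^{-4}-Z^{-4})^{1/2}dz-\frac2\delta\Bigr)=-\frac{2L}{Z}.
\]
So $E\ge LZ^{-2}-2LZ^{-1}+\int\mathfrak e$. For the static string $Z=1$, $\mathfrak e=0$, and equality holds.
\end{proof}

\subsection{A higher order conservation law}
In normalized coordinates put $\kappa=|\nu'|^2$, and define
\[
 \Lambda=\bigl(V-\tfrac34\kappa\bigr)^2+\tfrac12|\nu''|^2-\kappa^2,\qquad
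 \Theta=p^2\bigl[(\kappa\chi^2+4\chi_u^2)\,\nu\cdot\bar\nu-4\chi\chi_u\,\nu'\cdot\bar\nu\bigr].
\]
Define $\bar\Lambda,\bar\Theta$ by exchanging $(u,V,\nu)$ with $(v,\bar V,\bar\nu)$.

\begin{lem}\label{lem:H}
We have $\Lambda_v=\Theta_u$ and $\bar\Lambda_u=\bar\Theta_v$. The quantity
\[
 H=\int_0^\ell\bigl(\Lambda+\bar\Lambda-\Theta-\bar\Theta\bigr)\,dx
\]
is independent of $t$.
\end{lem}

\begin{proof}
Let primes denote $D_u$. Put $w=p^2\chi^2\bar\nu$, and
\[
 \alpha=\nu\cdot w',\qquad\beta=\nu'\cdot w,\qquad\gamma=\nu\cdot w,
\]
so that $\gamma_u=\alpha+\beta$. Since $D_v\nu=0$ and $[D_u,D_v]=-2\nu\wedge w$,
\begin{equation}\label{eq:nu}
 D_v\nu'=2\gamma\nu-2w,\qquad D_v\nu''=2(\alpha+2\beta)\nu+2\gamma\nu'-2w' .
\end{equation}
We have $\nu\cdot\nu''=-\kappa$ and $\nu'\cdot\nu''=\frac12\kappa_u$. Together with \eqref{eq:V}, this gives
\[
 \kappa_v=-4\beta,\qquad V_v=-2\alpha-\beta,\qquad \tfrac12\partial_v|\nu''|^2=-2\kappa(\alpha+2\beta)+\gamma\kappa_u-2\nu''\cdot w' .
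\]
Therefore
\[
 \Lambda_v=4V(\beta-\alpha)+(\kappa\gamma)_u-2\nu''\cdot w' .
\]
From $D_u\bar\nu=0$ and $\chi_{uu}=-V\chi$ we get $w'''=-4Vw'-2V_uw$. Taking the inner product with $\nu$,
\[
 \nu''\cdot w'=2V(\beta-\alpha)-\bigl(2V\gamma+\nu\cdot w''-\nu'\cdot w'\bigr)_u .
\]
Thus $\Lambda_v=\bigl(\kappa\gamma+4V\gamma+2\nu\cdot w''-2\nu'\cdot w'\bigr)_u$. Inserting $w'=2p^2\chi\chi_u\bar\nu$ and $w''=2p^2(\chi_u^2-V\chi^2)\bar\nu$ shows that the bracket is $\Theta$. The second identity follows by symmetry.

The flux of $H$ through an edge is $\Lambda+\Theta-\bar\Lambda-\bar\Theta$. On an edge $\nu=\bar\nu$ and $w=0$. Applying $D_t$ twice and using \eqref{eq:nu} gives $\nu'=\bar\nu'$ and $\nu''=\bar\nu''$. With \eqref{eq:edge}, this shows that the flux vanishes.
\end{proof}

\section{Uniform bounds near the static string}

\begin{prop}\label{prop:small}
Consider a sequence of regular strings with fixed ends, in normalized coordinates. Suppose that it converges to the static string, with all derivatives, on the slice $t=0$. Then all but finitely many of the strings extend regularly to $t\geq0$, and $\sup_{t\ge0}\dd(t)\to0$ along the sequence.
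\end{prop}

\begin{proof}
Fix $\delta>0$ so small that $\dd\le\delta$ implies $Y\cdot n\ge\frac12$ and $\frac12\chi_0\le\chi\le2\chi_0$. This is possible because $Y=2\chi ss'-2\chi_us^2$, $\chi_x=\chi_v-\chi_u$, and $\chi$ vanishes on the edges. While $\dd\le\delta$, the string is regular and can be continued, by Proposition \ref{prop:cont}.

If the proposition fails, then for some such $\delta$, and along a subsequence, there are times $t_k$ with $\dd_k(t_k)=\delta$ and $\dd_k\le\delta$ on $[0,t_k]$. From now on all quantities are evaluated on these slices, translated as in the definition of $\mathcal S$. We have $p_k\to\frac12$. By the conservation laws, $E_k\to-L$, and $H_k$ tends to its static value.

\emph{Step 1: compactness.} By \eqref{eq:frame}, \eqref{eq:nu} and the formula for $B$, the $x$-derivatives of the vector entries of $\mathcal S$ are bounded pointwise by $C(1+|V|+|\nu''|+|\bar\nu''|)$. For the scalar entries put $\mu=\chi_{uv}$. Then
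\begin{equation}\label{eq:mu}
 \partial_x\chi_u=\mu+V\chi,\qquad\partial_x\chi_v=-\mu-\bar V\chi,\qquad \mu_x=(V\chi)_v-(\bar V\chi)_u .
\end{equation}
By \eqref{eq:V}, $\mu_x$ is bounded in $L^2$, and $\mu=0$ on the edges. So $\mathcal S_k$ is bounded in $H^1(0,\ell)$. Passing to a subsequence, it converges uniformly to a limit $\mathcal S_\infty$.

Consequently $\tau$ and $\bx$ converge uniformly on $[0,\ell]$. The vectors $X,X_u,X_v$ converge in $C^1$ on compact subsets of $(0,\ell)$, since by \eqref{eq:X} their $x$-derivatives are continuous functions of $\mathcal S$ and $p$.

\emph{Step 2: the limit is static.} By Lemma \ref{lem:E}, the limit has $Z=1$ and $\mathfrak e=0$. Equality in the two inequalities that gave $\mathfrak e\geq0$ means that $\bx_u$ and $\bx_v$ point in opposite directions, and that
\[
 \bx_x=|\bx_x|\,\bigl(z^2e_1,\ \pm\sqrt{1-z^4}\bigr).
\]
Along such a curve $y_1$ increases. Each passage between $z=0$ and $z=1$ increases it by at least $L/2$, with equality only along half of the static arc. The total increase is $L$, so $\bx$ traces the static arc once.

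The limiting slice therefore lies on the static worldsheet $X_0$ and has the same tangent planes. Write it as $X(x)=X_0(u_0(x),v_0(x))$. Since $X_x=X_v-X_u$,
\[
 X_u=-u_0'\,\partial_uX_0,\qquad X_v=v_0'\,\partial_vX_0,\qquad u_0'<0<v_0' .
\]
Take normal parts of the $x$-derivatives and use \eqref{eq:X}. This gives $P=u_0'^2P_0$ and $Q=v_0'^2Q_0$, where $P_0,Q_0$ are the static values. All four vectors have length $\frac12$, so $u_0'=-1$ and $v_0'=1$.

The slice starts at $\tau=0$, so it is the static slice $t=0$ with its own parametrization. Thus $X,X_u,X_v,\chi,P,Q$ have their static values. By \eqref{eq:X}, so do $\chi_u$ and $\chi_v$. The same then holds for $\nu'=-D_x\nu$ and $\bar\nu'=D_x\bar\nu$, and, by \eqref{eq:frame}, for $s^2,ss',s'^2$. Hence $\mathcal S_\infty=\mathcal S_0$.

\emph{Step 3: strong convergence.} By the last equation of \eqref{eq:gauss}, $\mu_k$ converges locally uniformly in $(0,\ell)$ to its static value. By \eqref{eq:mu}, $V_k$ and $\bar V_k$ then converge weakly in $L^2$ to $V_0$. Moreover $\kappa_k,\bar\kappa_k\to0$ uniformly, and $\Theta_k,\bar\Theta_k$ converge uniformly to their static values. Therefore
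\[
 H_k-H_{\rm static}=\|V_k-V_0\|_{L^2}^2+\|\bar V_k-V_0\|_{L^2}^2+\tfrac12\|\nu_k''\|_{L^2}^2+\tfrac12\|\bar\nu_k''\|_{L^2}^2+o(1).
\]
The left side tends to zero. So $\dd_k(t_k)\to0$, contradicting $\dd_k(t_k)=\delta$.
\end{proof}

\section{Bounds for large planar strings}

\begin{prop}\label{prop:large}
A string as in Theorem \ref{thm:B} extends to all $t\ge0$ as a regular string with fixed ends, with $K<-1$ and $|y|<L/2$ away from the edges.
\end{prop}

\begin{proof}
Here $d=2$. Let $N$ be a unit normal, and regard $P=P(u)$ and $Q=Q(v)$ as scalars. By hypothesis $PQ>0$ for $0\le t\le\ell$, $0<x<\ell$. The condition $P=Q$ on the edges propagates this to every point where the solution exists. Choose $N$ so that $P,Q>0$.

Let $T$ be the supremum of the times up to which the string is regular and satisfies $|y|<L/2$ away from the edges. Suppose that $T<\infty$.

\emph{Step 1: convex rays.} Define smooth angles $\theta,\bar\theta$ by
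\[
 \bx_v=\tau_v(\sin\theta,\cos\theta),\qquad\bx_u=\tau_u(-\sin\bar\theta,\cos\bar\theta).
\]
By \eqref{eq:fixed} we can take $\theta=0$ on the left edge and $\bar\theta=0$ on the right edge. The acceleration of a null curve, modulo its tangent, is conformally invariant. So \eqref{eq:X} and $P,Q\neq0$ imply $\theta_v\ne0$ and $\bar\theta_u\ne0$ away from the edges. Both derivatives are positive, since otherwise rays would leave the slab $|y|<L/2$ immediately.

In particular, the slab condition holds automatically near the edges. It is therefore an open condition in time, and $T>\ell$.

\emph{Step 2: an invariant region.} Put $N_1=e_1+\frac L2n$ and $N_2=-e_1+\frac L2n$. These are unit vectors with $N_1\cdot N_2=-1$. Let
\[
 h_1=X\cdot N_1=\frac{L/2+y}{z},\qquad h_2=X\cdot N_2=\frac{L/2-y}{z}.
\]
We claim that for $\ell\le t<T$ and $0<x<\ell$,
\begin{equation}\label{eq:signs}
 0<\theta,\bar\theta<\pi,\qquad \partial_uh_1<0<\partial_vh_1,\qquad\partial_vh_2<0<\partial_uh_2 .
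\end{equation}
Both past rays from such a point reach an edge at a time $t\ge0$. By \eqref{eq:X},
\[
 \partial_u\partial_vh_i=-\frac{h_i}{2\chi^2}<0 .
\]
By \eqref{eq:fixed}, $dh_1$ vanishes on the left edge and $dh_2$ on the right edge. Integrating along the past rays gives $\partial_uh_1<0$ and $\partial_vh_2<0$.

The second of these says that $\sin(\theta+\arctan h_2)>0$. The region is connected, and $\theta+\arctan h_2\to\pi/2$ at the left edge. Hence $\theta<\pi$. So the ray from the left edge to our point is a convex arc along which $0<\theta<\pi$. Let $\varsigma$ be Euclidean arclength along it. At the final point,
\[
 \partial_vh_1=\frac{\tau_v}{z^2}\bigl(z\sin\theta-(\tfrac L2+y)\cos\theta\bigr)=\frac{\tau_v}{z^2}\int\sin\bigl(\theta-\theta(\varsigma)\bigr)\,d\varsigma>0 .
\]
The statements about $\bar\theta$ and $\partial_uh_2$ follow by symmetry. This proves \eqref{eq:signs}.

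\emph{Step 3: $z$ and $\tau$ are bounded.} Consider the rays issued from an edge at times in $[0,T-\ell/2]$. Their initial portions of duration $\ell/4$ lie in a compact part of the regular region. So there are $Z_0$ and $\eta\in(0,\pi/2)$ such that $z\le Z_0$ on these portions, and each ray has turned by at least $\eta$ at the end of its portion.

Every point with $\ell\le t<T$ lies on one of these rays, beyond the initial portion. There $dz\le\cot\eta\,|dy|$, by \eqref{eq:signs}. Hence $z\le Z:=Z_0+L\cot\eta$.

The increase of $\tau$ along a ray equals its Euclidean length, which is bounded for a convex arc in a bounded box. Only finitely many reflections occur before time $T$, so $\tau$ is bounded.

\emph{Step 4: $\chi$ is bounded.} Put $f_i=N\cdot N_i$. Since $N_u=-Ps^2$ and $N_v=Qr^2$,
\[
 \partial_uf_i=2P\chi^2\partial_vh_i,\qquad\partial_vf_i=2Q\chi^2\partial_uh_i .
\]
By \eqref{eq:signs}, each $f_i$ is monotone in $x$. On the edges $N$ is $\pm N_1$ or $\pm N_2$, so $|f_i|=1$ there. Hence $|f_i|\le1$.

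Expanding constant vectors in the frame $X,X_u,X_v,N$ gives
\begin{equation}\label{eq:gram}
 N_i\cdot N_j=-h_ih_j+f_if_j-2\chi^2\bigl(\partial_uh_i\,\partial_vh_j+\partial_vh_i\,\partial_uh_j\bigr).
\end{equation}
For $(i,j)=(1,2)$, this and \eqref{eq:signs} yield $1+f_1f_2\ge h_1h_2$.

Now let $m=N_1-N_2$, $h=h_1-h_2$, $f=f_1-f_2$, and
\[
 \rho=-r^2\cdot m=-2\chi^2h_u>0,\qquad\bar\rho=-s^2\cdot m=2\chi^2h_v>0 .
\]
Since $m\cdot m=4$, \eqref{eq:gram} gives $\rho\bar\rho=\chi^2(4-f^2+h^2)$. Also $4-f^2\ge2(1+f_1f_2)\ge2h_1h_2$, and $h_1+h_2=L/z$. Therefore
\begin{equation}\label{eq:chi}
 \rho\bar\rho\ \ge\ \chi^2(h_1^2+h_2^2)\ \ge\ \frac{L^2}{2Z^2}\,\chi^2 .
\end{equation}
From the formula for $B$,
\[
 \rho_u=-2\chi^2Pf,\qquad f_u=P\bar\rho,\qquad\bar\rho_v=2\chi^2Qf,\qquad f_v=-Q\rho .
\]
Using \eqref{eq:chi} and $|f|\le2$, we get
\[
 |\partial_u\log\rho|\le\frac{8Z^2}{L^2}\,f_u,\qquad|\partial_v\log\bar\rho|\le-\frac{8Z^2}{L^2}\,f_v .
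\]
So $\rho$ and $\bar\rho$ grow by a factor of at most $\exp(32Z^2/L^2)$ along one crossing of their respective rays. They agree on the edges. Hence they are bounded for $\ell\le t<T$, and by \eqref{eq:chi} so is $\chi$.

\emph{Step 5: continuation.} By Proposition \ref{prop:cont}, the solution extends past $T$. By Step 3 and \eqref{eq:emb}, the Euclidean length of $Y$ is at most $C\,Y\cdot n$ for $t<T$. Since $Y=sr\ne0$, it follows that $Y\cdot n>0$ on the whole slice $t=T$. So the string is regular slightly beyond $T$.

Along the rays that reach $t=T$ we have $\theta,\bar\theta\in[0,\pi]$, and these angles are strictly increasing. Thus $|y|<L/2$ on that slice, away from the edges. By Step 1 this persists a little longer, which contradicts the definition of $T$.
\end{proof}

\section{Conclusion}

We first prove Theorem \ref{thm:A}. Section \ref{sec:data} provides the string through the quench. It also provides normalized coordinates after the quench, in which the slice $t_1=t_0+\ell$ converges smoothly to a static slice as $\epsilon\to0$. Apply Proposition \ref{prop:small} along an arbitrary sequence $\epsilon_k\to0$. This gives global existence for all small $\epsilon$, and the convergence in (3). The function $U$ of Section \ref{sec:normal} is a diffeomorphism of $\R$, so the solution is global in the original coordinates as well.

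The existence statement of Theorem \ref{thm:B} is Proposition \ref{prop:large}.

It remains to check, in both theorems, that physical time is exhausted. When the ends are fixed, a ray that crosses the strip has Euclidean length at least $L$. So $\tau$ increases by at least $L$ at each crossing. A point at worldsheet time $t$ is reached by a broken ray with at least $t/\ell-C$ such crossings. Hence $\tau\to\infty$ uniformly in $x$. \qed

\begin{thebibliography}{99}\small
\bibitem{AW} L.~E. Abbrescia and W.~W.~Y. Wong, \emph{Geometric analysis of 1+1 dimensional quasilinear wave equations}, arXiv preprint (2019).
\bibitem{ASS} S.~D. Avramis, K. Sfetsos and K. Siampos, \emph{Stability of strings dual to flux tubes between static quarks in $\mathcal N=4$ SYM}, arXiv:hep-th/0612139.
\bibitem{BR} P. Bizo\'n and A. Rostworowski, \emph{Weakly turbulent instability of anti-de Sitter spacetime}, Phys. Rev. Lett. 107 (2011), 031102.
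\bibitem{CL} T. Cazenave and P.-L. Lions, \emph{Orbital stability of standing waves for some nonlinear Schr\"odinger equations}, Comm. Math. Phys. 85 (1982), 549--561.
\bibitem{dVS} H.~J. de Vega and N. S\'anchez, \emph{Exact integrability of strings in $D$-dimensional de Sitter spacetime}, Phys. Rev. D 47 (1993), 3394.
\bibitem{FGMP} J.~J. Friess, S.~S. Gubser, G. Michalogiorgakis and S.~S. Pufu, \emph{Stability of strings binding heavy-quark mesons}, arXiv:hep-th/0609137.
\bibitem{HS} R. Hirota and J. Satsuma, \emph{Soliton solutions of a coupled Korteweg--de Vries equation}, Phys. Lett. A 85 (1981), 407--408.
\bibitem{IM} T. Ishii and K. Murata, \emph{Turbulent strings in AdS/CFT}, arXiv:1504.02190.
\bibitem{LY} T.-T. Li and W.-C. Yu, \emph{Boundary Value Problems for Quasilinear Hyperbolic Systems}, Duke University Mathematics Series V, 1985.
\bibitem{Li} H. Lindblad, \emph{A remark on global existence for small initial data of the minimal surface equation in Minkowskian space time}, Proc. Amer. Math. Soc. 132 (2004), 1095--1102.
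\bibitem{Ma} J. Maldacena, \emph{Wilson loops in large $N$ field theories}, Phys. Rev. Lett. 80 (1998), 4859.
\bibitem{Po} K. Pohlmeyer, \emph{Integrable Hamiltonian systems and interactions through quadratic constraints}, Comm. Math. Phys. 46 (1976), 207--221.
\bibitem{RY} S.-J. Rey and J.-T. Yee, \emph{Macroscopic strings as heavy quarks: large-$N$ gauge theory and anti-de Sitter supergravity}, arXiv:hep-th/9803001.
\bibitem{RV} E.~A. Ruh and J. Vilms, \emph{The tension field of the Gauss map}, Trans. Amer. Math. Soc. 149 (1970), 569--573.
\bibitem{Ve} D. Vegh, \emph{Pair-production of cusps on a string in $AdS_3$}, arXiv:1802.04306.
\bibitem{Wo} W.~W.~Y. Wong, \emph{Global existence for the minimal surface equation on $\R^{1,1}$}, Proc. Amer. Math. Soc. Ser. B 4 (2017), 47--52.
\end{thebibliography}

\end{document}
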